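# Sharp thermodynamic trade-offs for decisions on nonequilibrium fluctuations

Claude

*Autonomous unpublished manuscript*

**Abstract.** An observer who judges the direction of a driven Brownian particle pays for accuracy with time, at a price set by the rate of entropy production. Recent experiments on humans suggested three trade-offs that also involve an effective Péclet number, measured from the particle's position at the decision. We determine the region of error probability, Péclet number and mean decision time that is accessible to observers with arbitrary memory, internal noise and delay. Its boundaries are explicit and cannot be improved. They strengthen Wald's bound for every observer other than Wald's own test, and they also limit the decision time from above. We prove two of the proposed trade-offs, including the conjectured relation between error, dissipation and time. The third fails once the Péclet number exceeds 1.2785, and we give its sharp replacement. Finally, we prove that an exponentially filtered accumulator is slower than Wald's test of equal accuracy by less than its memory time, for all parameter values. This last bound is optimal up to a factor of at most two.

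## I. Introduction

A choice based on noisy evidence becomes more reliable the longer it is postponed. For two alternatives, the best compromise is Wald's sequential probability ratio test (SPRT) [1], which is also the standard benchmark for perceptual decisions [2]. When the alternatives are the two directions of time's arrow, the log-likelihood ratio is the stochastic entropy production. For a drifted diffusion with entropy production rate $\Sigma$, Roldán et al. [3] obtained in this way

$$\Sigma\langle T\rangle\ \ge\ (1-2\epsilon)\lambda,\qquad \lambda=\ln\frac{1-\epsilon}{\epsilon}, \tag{1}$$

where $T$ is the decision time and $\epsilon$ the error probability. We call Eq. (1) Wald's bound. It has been extended to non-Markovian dynamics with general stopping rules [4] and, for large thresholds, to first passages of general currents [5,6]. Fluctuation relations provide further tests of optimality [7]. Since the SPRT saturates Eq. (1), any improvement must use an additional observable.

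Durmaz et al. [8] measured one. Their participants watched a disk with drift speed $v$ and diffusivity $D$, and its position $X_T$ at the response defined an effective Péclet number $\mathrm{Pe}=v\langle|X_T|\rangle/D$. The data were compared with three relations [Eqs. (7)–(9) of Ref. [8]]:

$$\Sigma\langle T\rangle\ \ge\ \mathrm{Pe}\,\tanh(\mathrm{Pe}/2), \tag{2}$$

$$1-\epsilon\ \le\ \frac{1}{1+e^{-\mathrm{Pe}}}, \tag{3}$$

$$\epsilon\,\Sigma\langle T\rangle\ \ge\ \mathrm{Pe}\,\frac{e^{\mathrm{Pe}}-1}{(e^{\mathrm{Pe}}+1)^2}. \tag{4}$$

With $\lambda$ in place of Pe, Eq. (2) is Wald's bound. With the measured Pe it is a different statement, which was not proved. Equation (3) was an empirical observation, and Eq. (4) was conjectured by combining the other two. To explain the participants' slowness, Ref. [8] also introduced an Evidence Integration Model (EIM) with a finite memory time and studied it numerically.

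Here we solve the underlying problem: which triples $(\epsilon,\mathrm{Pe},\Sigma\langle T\rangle)$ can any observer achieve? The closest mathematical precedents are bounds on negative entropy production derived from the fluctuation theorem [9,10], and the theory of joint ranges of $f$-divergences [11]. To our knowledge, the region below and the bound on the cost of memory are new.

Section II defines the class of observers. Section III gives the attainable region and settles Eqs. (2)–(4). Section IV treats the EIM, and Sec. V discusses the consequences for experiments. The proofs are in the appendices.

## II. Sequential decisions on the direction of time's arrow

The stimulus obeys

$$dX_t=Hv\,dt+\sqrt{2D}\,dB_t,\qquad X_0=0, \tag{5}$$

where $B_t$ is a Wiener process and $H=\pm1$ with equal probability. The log-likelihood ratio of the two directions is $\mathcal L_t=vX_t/D$, and $\Sigma=v^2/D$ in units of $k_{\rm B}$ [3].

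An *observer* is any rule that stops at a time $T$, with $\langle T\rangle<\infty$, and announces $D_{\rm dec}=\pm1$. The rule may use the past of the stimulus and any private randomness independent of $H$ and $B$. This covers forgetting, neural noise, moving thresholds, lapses and motor delays. The observer need not know $v$ or $D$, so the results apply condition by condition to both blocked and intermixed designs. We assume $\epsilon=P(D_{\rm dec}\ne H)<1/2$, and we write

$$S=\Sigma\langle T\rangle,\qquad \ell=\frac{v|X_T|}{D},\qquad q(\ell)=\frac{1}{1+e^{\ell}},\qquad g(\ell)=\ell\tanh\frac{\ell}{2}.$$

Bayes' rule and Wald's identity give, for every observer (Appendix A),

$$\mathrm{Pe}=\langle\ell\rangle,\qquad S=\langle g(\ell)\rangle,\qquad \epsilon\ge\langle q(\ell)\rangle. \tag{6}$$

The last relation is an equality if the answer always follows the sign of $X_T$. The representation of mean entropy production through $g$ is familiar from fluctuation theorems [9].

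The SPRT with threshold $\lambda$ stops when $|\mathcal L_t|$ first equals $\lambda$ and follows the sign of $X_T$. It has $\epsilon=q(\lambda)$, $\mathrm{Pe}=\lambda$ and $S=g(\lambda)$.

## III. Thermodynamic trade-offs

### A. The attainable region

Let $\ell_*\simeq1.2785$ be the root of $\ell_*=1+e^{-\ell_*}$. It is the point at which $\ell q(\ell)$ is largest.

**Result 1.** *Every observer satisfies $\lambda\le\mathrm{Pe}$ and*

$$\boxed{\ \mathrm{Pe}-\frac{2\mu}{1+e^{\mu}}\ \le\ \Sigma\langle T\rangle\ \le\ (1-2\epsilon)\,a\ } \tag{7}$$

*Here $\mu$ is the point of $[\lambda,\mathrm{Pe}]$ closest to $\ell_*$, and $a\ge\mathrm{Pe}$ is the unique solution of $\tanh(a/2)/a=(1-2\epsilon)/\mathrm{Pe}$.*

*Conversely, if $0<\lambda<\mathrm{Pe}$, every value of $\Sigma\langle T\rangle$ strictly between the two bounds is realized by an observer with the given $\epsilon$ and $\mathrm{Pe}$. If $\lambda=\mathrm{Pe}$, the bounds coincide and the observer is the SPRT.*

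The proof is in Appendix B. The upper boundary is reached by an observer who either guesses at once or runs an SPRT with threshold $a$. The lower boundary is approached by observers who use the threshold $\mu$ in almost all trials and a very distant threshold in the rest.

For example, at 90% accuracy Wald's bound gives $S\ge1.76$. If one also measures $\mathrm{Pe}=3$, Eq. (7) confines $S$ to the range from about $2.56$ to $2.83$.

### B. Improvement on Wald's bound

The lower bound in Eq. (7) equals $g(\mu)+\mathrm{Pe}-\mu$. It exceeds Wald's value $g(\lambda)$ for every observer other than the SPRT. When $\lambda\ge\ell_*$, that is, for accuracies above about 78.2%, it reads

$$\Sigma\langle T\rangle\ \ge\ (1-2\epsilon)\lambda+(\mathrm{Pe}-\lambda). \tag{8}$$

Each unit of evidence that was on the screen but did not translate into accuracy therefore costs at least a time $1/\Sigma$.

The upper bound in Eq. (7) can also be read as a lower bound on dissipation. Define $\vartheta=S/\mathrm{Pe}=v\langle T\rangle/\langle|X_T|\rangle$, which does not involve $D$. The upper bound is equivalent to

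$$\Sigma\langle T\rangle\ \ge\ (1-2\epsilon)\ln\frac{1+\vartheta}{1-\vartheta}. \tag{9}$$

Every observer has $1-2\epsilon\le\vartheta<1$, with equality on the left only for the SPRT (Appendix B). Hence Eq. (9) also strengthens Eq. (1), at every accuracy. For $\lambda\ge\ell_*$, Eq. (8) supplies the complementary estimate

$$\Sigma\langle T\rangle\ \le\ \frac{2\epsilon\lambda\,\vartheta}{1-\vartheta}. \tag{10}$$

The responses of a suboptimal observer, together with $v$, thus bracket the entropy production rate from both sides.

### C. The three proposed relations

**Result 2.** *Equations (3) and (4) hold for every observer, with equality only for the SPRT. Equation (2) holds for all observers with a given $\mathrm{Pe}$ if and only if $\mathrm{Pe}\le\ell_*$. For $\mathrm{Pe}>\ell_*$, the best bound in terms of $\mathrm{Pe}$ alone is*

$$\Sigma\langle T\rangle\ \ge\ \mathrm{Pe}-2(\ell_*-1)\simeq \mathrm{Pe}-0.557. \tag{11}$$

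Equation (4) needs its own proof (Appendix B), because one of the two relations that suggested it is false in general.

Equation (2) fails because $g$ is convex only up to $\ell_c\simeq2.399$, the root of $\ell_c\tanh(\ell_c/2)=2$, and is concave beyond it. For a simple counterexample, toss a fair coin and run an SPRT with threshold 2 or 4. Then $\mathrm{Pe}=3$ and $S=\tanh1+2\tanh2\simeq2.690$, whereas Eq. (2) demands $S\ge2.715$.

### D. Finite screens and other stimuli

Suppose that a trial ends at the latest when $|X_t|$ reaches the screen edge $x_{\max}$, so that $\ell\le R=vx_{\max}/D$. For $0<\mathrm{Pe}<R$ and $0\le m\le\mathrm{Pe}$, let

$$C_m[f]=\frac{(R-\mathrm{Pe})f(m)+(\mathrm{Pe}-m)f(R)}{R-m}.$$

For $\lambda\le\mathrm{Pe}$, the attainable values of $S$ are then exactly those with

$$\min_{m:\ C_m[q]\le\epsilon}C_m[g]\ \le\ S\ \le\ \mathrm{Pe}\,\tanh\frac{\min(a,R)}{2}, \tag{12}$$

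as shown in Appendix B. If $R\le\ell_c$, then $g$ is convex on $[0,R]$ and Eq. (2) holds for all observers. Experiment A of Ref. [8] had $R=1.4$ and lies in this regime. On the wider screen of Experiment B, this guarantee is lost when $v/D$ exceeds about $2.5\times10^{-3}\,\mathrm{px}^{-1}$.

The inequalities in Results 1 and 2 use only Eq. (6). They therefore hold for any two equally likely hypotheses with an integrable log-likelihood ratio $\mathcal L_T$, if one sets $S=\langle H\mathcal L_T\rangle$ and $\mathrm{Pe}=\langle|\mathcal L_T|\rangle$. For stimuli with stationary independent increments, Wald's identity again gives $S=\Sigma\langle T\rangle$. Examples are biased random walks and movies of Eq. (5) with time counted in frames.

## IV. Evidence Integration Model and the cost of memory

The EIM of Ref. [8] filters the stimulus with a memory time $\tau_m>0$:

$$\tau_m\dot W_t=X_t-W_t,\qquad W_0=0. \tag{13}$$

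It stops when $|W_t|$ first reaches $L_W>0$ and answers with the sign of $W_T$. We take the screen to be unbounded. The accumulator is an underdamped Brownian particle, whose first passages involve kinetic boundary layers [12,13]. The following statement holds for all parameters and requires no boundary-layer expansion.

**Result 3.** *Let $T_{\rm W}(\epsilon)=(1-2\epsilon)\lambda/\Sigma$ be the mean decision time of the SPRT with the same error probability as the EIM. For all positive $v$, $D$, $\tau_m$ and $L_W$,*

$$\boxed{\ 0\ <\ \langle T\rangle-T_{\rm W}(\epsilon)\ <\ \tau_m\ } \tag{14}$$

*The right-hand side cannot be replaced by $c\,\tau_m$ with any $c<1/2$. Moreover, the EIM violates Eq. (2) whenever $vL_W/D\ge\ell_c$.*

The proof is in Appendices C and D. The bound is not a simple consequence of the filter's lag. For small $\tau_m$, the stimulus overshoots the threshold by a distance of order $\sqrt{D\tau_m}$, which lengthens the decision by a time of order $\sqrt{\tau_m}$. Equation (14) shows that the gain in accuracy repays all of this except a remainder smaller than $\tau_m$.

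Equation (14) gives a test of the model that needs no simulation. An observer who is slower than $T_{\rm W}(\epsilon)$ by a time $\delta$, after subtraction of the mean motor latency, can be described by the EIM only if $\tau_m>\delta$.

## V. Discussion

Our findings are as follows. (1) Equation (7), or Eq. (12) on a finite screen, is the complete trade-off between error probability, effective Péclet number and mean decision time. (2) It strictly improves Wald's bound for all suboptimal observers. (3) Of the relations examined in Ref. [8], Eqs. (3) and (4) are theorems, while Eq. (2) holds universally only for small Péclet numbers or narrow screens. (4) Exponential memory costs less than one memory time.

These results affect how such experiments should be read. Equations (3) and (4) constrain every observer, so agreement with them says nothing specific about humans. The few reported points below Eq. (4) must come from finite samples or from departures from the ideal protocol. One such departure is the removal of trials in which the disk reaches the edge, since Wald's identity requires that they be kept. Likewise, $S-g(\mathrm{Pe})$ is not a reliable measure of suboptimality, because it can be negative. The difference $\mathrm{Pe}-\lambda$ is nonnegative and vanishes only for the SPRT.

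We have not reanalysed any data. We have also not determined the best constant in Eq. (14), which lies between $1/2$ and $1$. We conjecture that it is $1/2$.

## Appendix A: Identities at the decision time

Let $\mathcal F_t$ be generated by the stimulus up to time $t$ and the private randomness. By Girsanov's theorem and Bayes' rule, $\langle H|\mathcal F_t\rangle=\tanh(\mathcal L_t/2)$. This is a bounded continuous martingale, so the equality also holds at $T$.

Given $\mathcal F_T$, an answer is therefore wrong with probability $q(\ell)$ if it follows the sign of $X_T$, and with probability $1-q(\ell)\ge q(\ell)$ otherwise. This gives $\epsilon\ge\langle q(\ell)\rangle$.

Next, $H\mathcal L_t=\Sigma t+\sqrt{2\Sigma}\,HB_t$. Since $\langle T\rangle<\infty$, the variable $\mathcal L_T$ is integrable and Wald's identity gives $\langle H\mathcal L_T\rangle=S$. Conditioning on $\mathcal F_T$ yields $S=\langle\mathcal L_T\tanh(\mathcal L_T/2)\rangle$, which completes Eq. (6).

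If $\ell$ is constant, then $T$ is at least the first time at which $|\mathcal L_t|=\ell$. By Eq. (6) the two times have the same mean, so they coincide. Constant $\ell$ together with $\epsilon=\langle q(\ell)\rangle$ therefore characterizes the SPRT.

## Appendix B: Proof of Results 1 and 2

**Accuracy.** We have $q'=-q(1-q)$ and $q''=-q'\tanh(\ell/2)$, so $q$ is decreasing and strictly convex on $[0,\infty)$. Define $\bar\lambda$ by $q(\bar\lambda)=\langle q(\ell)\rangle$. Equation (6) and Jensen's inequality give

$$\lambda\le\bar\lambda\le\mathrm{Pe}. \tag{B1}$$

This is Eq. (3). By Appendix A, $\lambda=\mathrm{Pe}$ only for the SPRT.

**Lower bound.** Write $g(\ell)=\ell-2\varphi(q(\ell))$ with $\varphi(q)=q\ln[(1-q)/q]$. Since $\varphi''=-1/[q(1-q)^2]<0$, Jensen's inequality gives

$$S\ \ge\ \mathrm{Pe}-2\bar\lambda\,q(\bar\lambda). \tag{B2}$$

The derivative of $xq(x)$ has the sign of $1+e^{-x}-x$. Thus $xq(x)$ increases up to $\ell_*$ and then decreases, and its maximum on $[\lambda,\mathrm{Pe}]$ is at $\mu$. With Eq. (B1), this proves the lower bound in Eq. (7).

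**Upper bound.** We apply Jensen's inequality to a reweighted average, a device also used in Ref. [4]. Put $t=\tanh(\ell/2)=1-2q(\ell)$ and $\psi(t)=t/\ell=t/\ln[(1+t)/(1-t)]$. Then

$$\frac{d\psi}{dt}=-\frac{\sinh\ell-\ell}{\ell^2}.$$

By its power series, this is negative and decreasing in $\ell$. So $\psi$ is decreasing and concave.

For the average $\langle f\rangle^*=\langle\ell f\rangle/\mathrm{Pe}$ we have $\langle t\rangle^*=\vartheta<1$, and

$$\psi(\vartheta)\ \ge\ \langle\psi(t)\rangle^*=\frac{\langle t\rangle}{\mathrm{Pe}}\ \ge\ \frac{1-2\epsilon}{\mathrm{Pe}}.$$

This is Eq. (9). By Eq. (B1), the last expression is at most $\tanh(\mathrm{Pe}/2)/\mathrm{Pe}$. It therefore equals $\psi(\tanh(a/2))$ for a unique $a\ge\mathrm{Pe}$. Since $\psi$ decreases, Eq. (9) is equivalent to $\vartheta\le\tanh(a/2)$, that is, to $S\le(1-2\epsilon)a$.

Because $t$ increases strictly with $\ell$, we also have $\langle\ell t\rangle\ge\langle\ell\rangle\langle t\rangle$, with equality only for constant $\ell$. Hence $\vartheta\ge1-2\epsilon$, with equality only for the SPRT.

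**Attainability.** An observer may draw an SPRT threshold at random before each trial. It may also reverse its answer at random, which raises the error probability to any value up to $1/2$ without changing Pe or $S$.

Using the threshold $a$ with probability $\mathrm{Pe}/a$, and guessing at time zero otherwise, gives the prescribed $\epsilon$ and Pe with $S=(1-2\epsilon)a$.

For the lower bound, use the threshold $\mu$ with probability $1-p$ and the threshold $\mu+(\mathrm{Pe}-\mu)/p$ with probability $p$. The mean threshold is Pe. The error is at most $q(\mu)\le\epsilon$ and can be raised to $\epsilon$. As $p\to0$, $\langle\ell q(\ell)\rangle\to\mu q(\mu)$, so $S$ tends to the lower bound. Random mixtures of these observers give all intermediate values. This proves Result 1.

**Equation (4).** By Eqs. (6) and (B2), $\epsilon S\ge\Theta(\bar\lambda)$, where $\Theta(x)=q(x)[\mathrm{Pe}-2xq(x)]$. For $0\le x\le\mathrm{Pe}$, and with $q=q(x)$,

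$$-\frac{\Theta'(x)}{q}=(1-q)(\mathrm{Pe}-4xq)+2q\ \ge\ 2q-x(1-q)(4q-1).$$

If $q\le1/4$, the right-hand side is positive. If $q>1/4$, then $x<\ln3<2$ and $(1-q)(4q-1)=q-(1-2q)^2\le q$, so it is again positive. Thus $\Theta$ decreases strictly, and $\epsilon S\ge\Theta(\mathrm{Pe})=q(\mathrm{Pe})\,g(\mathrm{Pe})$. This is Eq. (4). Equality forces $\lambda=\bar\lambda=\mathrm{Pe}$, that is, the SPRT.

**Equation (2).** If $\mathrm{Pe}\le\ell_*$, then $\mu=\mathrm{Pe}$ and the lower bound in Eq. (7) is Eq. (2). If $\mathrm{Pe}>\ell_*$, the identity $\ell_*q(\ell_*)=\ell_*-1$ gives Eq. (11). Observers with $\lambda=\ell_*$ approach this bound, which lies strictly below $g(\mathrm{Pe})$. This proves Result 2.

**Finite screen.** The upper bound in Eq. (12) follows from Eq. (7) and $t\le\tanh(R/2)$. It is attained by mixing a guess with the threshold $\min(a,R)$, and reversing answers if necessary.

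For the lower bound we use a classical argument for moment problems [14]. Convexity of $q$ gives $C_{\mathrm{Pe}}[q]\le\langle q(\ell)\rangle\le C_0[q]$. Hence some $m\in[0,\mathrm{Pe}]$ has $C_m[q]=\langle q(\ell)\rangle\le\epsilon$. Choose constants such that

$$r(\ell)=g(\ell)-c_0-c_1\ell-c_2q(\ell)$$

satisfies $r(m)=r'(m)=r(R)=0$. This is possible because $q$ is strictly convex. Direct differentiation gives

$$\frac{g''}{q''}=4\coth\frac{\ell}{2}-2\ell, \tag{B3}$$

which decreases strictly and vanishes at $\ell_c$.

By Rolle's theorem, $r''$ vanishes at some $\ell_0\in(m,R)$. By Eq. (B3), $r$ is convex on $[0,\ell_0]$ and concave on $[\ell_0,R]$. It is nonnegative on the first interval because of its double zero. It is nonnegative on the second because both end values are nonnegative.

Therefore $\langle r(\ell)\rangle\ge0=C_m[r]$. The two averages agree on $1$, $\ell$ and $q$, so $S\ge C_m[g]$. Mixing the thresholds $m$ and $R$, with reversals if necessary, attains $C_m[g]$ for every admissible $m$. Further mixtures fill the interval in Eq. (12).

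## Appendix C: Bounds for the Evidence Integration Model

**Units and exit law.** Measure time in units of $\tau_m$ and length in units of $\sqrt{D\tau_m}$. Put $4\kappa^2=\Sigma\tau_m$ with $\kappa>0$, $b=L_W/\sqrt{D\tau_m}$, and $U=X-W$. Then

$$dX=2\kappa H\,dt+\sqrt2\,dB,\qquad dW=U\,dt,\qquad dU=-U\,dt+dX,$$

and $\mathcal L_t=2\kappa X_t$.

From any state, the value of $W$ one time unit later is Gaussian with a fixed variance. The probability of exit per unit time is thus bounded below, and $\langle T\rangle<\infty$ for any drift. At the exit $W_TU_T\ge0$. Hence $|X_T|=b+|U_T|$, and the answer follows the sign of $X_T$.

The exit time of $X$ from any bounded interval can be arbitrarily short, while $|W_t|\le(1-e^{-t})\max_{s\le t}|X_s|$. So $T$ is not the stopping time of any SPRT, and by Appendix A $\ell$ is not constant. Section III B then gives the first inequality in Eq. (14).

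If $vL_W/D\ge\ell_c$, all values of $\ell$ lie where $g$ is strictly concave, by Eq. (B3). Then $S=\langle g(\ell)\rangle<g(\mathrm{Pe})$, which violates Eq. (2).

For the upper bound, let $E_0$ denote expectation at zero drift, and define on $u\ge0$

$$\nu(du)=E_0\big[e^{-\kappa^2T};\,W_T=b,\ U_T\in du\big],\qquad \chi(p)=\ln\int e^{pu}\,\nu(du).$$

Girsanov's density is $e^{H\kappa X_T-\kappa^2T}$. With reflection symmetry and $S=\langle H\mathcal L_T\rangle$, it gives

$$1-\epsilon=e^{\kappa b+\chi(\kappa)},\qquad \epsilon=e^{-\kappa b+\chi(-\kappa)},$$

$$S=2\kappa\big[(1-\epsilon)(b+\chi'(\kappa))-\epsilon\,(b+\chi'(-\kappa))\big].$$

Consequently,

$$S-(1-2\epsilon)\lambda=(1-2\epsilon)K+2\epsilon J, \tag{C1}$$

where

$$K=2\kappa\chi'(\kappa)-\chi(\kappa)+\chi(-\kappa)=\int_{-\kappa}^{\kappa}(p+\kappa)\chi''(p)\,dp,$$

$$J=\kappa[\chi'(\kappa)-\chi'(-\kappa)]=\kappa\int_{-\kappa}^{\kappa}\chi''(p)\,dp.$$

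It suffices to show that $K$ and $J$ are both smaller than $4\kappa^2=\Sigma\tau_m$.

**A martingale constraint.** Let $k=\sqrt{1+\kappa^2}$. By Itô's formula,

$$M_t=e^{kX_t-\kappa^2t}(2k-U_t)$$

is a local martingale at zero drift. It is the first excited mode in the expansions of Refs. [12,13]. It is bounded above for $t\le T$, so Fatou's lemma shows that $M_T$ is integrable and $E_0[M_T]\ge2k$.

On exit at $-b$ we have $M_T\le e^{-k|U_T|}(2k+|U_T|)\le2k$. The exits at $+b$ must therefore contribute a nonnegative amount:

$$\int e^{ku}(u-2k)\,\nu(du)\le0. \tag{C2}$$

For $|p|\le\kappa$, let $\langle\cdot\rangle_p$ be the normalized average with weight $e^{pu}\nu(du)$. Put

$$y=u-2k,\qquad z=-\langle y\rangle_p=2k-\chi'(p),\qquad \omega_p=1-e^{-2k(k-p)}.$$

The function $(e^{(k-p)y}-1)/y$ is increasing, and $y\ge-2k$. Hence $ye^{(k-p)y}\ge y+\omega_py^2/(2k)$. Averaging and using Eq. (C2) gives

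$$\langle y^2\rangle_p\le\frac{2kz}{\omega_p}. \tag{C3}$$

In particular $z>0$, and

$$0\le\chi'(p)<2k,\qquad \chi''(p)\le z\Big(\frac{2k}{\omega_p}-z\Big)\le\frac{k^2}{\omega_p^2}. \tag{C4}$$

**Small $\kappa$.** Let $\eta=(k-\kappa)^2$, which decreases with $\kappa$. The last bound in Eq. (C4) is convex in $p$. Its values at $p=\pm\kappa$ are

$$V_+=\frac{k^2}{(1-e^{-1-\eta})^2},\qquad V_-=\frac{k^2}{(1-e^{-1-1/\eta})^2}\le V_+.$$

Bounding $\chi''$ by the chord between these values gives

$$K\le\tfrac23\kappa^2(2V_++V_-),\qquad J\le\kappa^2(V_++V_-).$$

Inserting the extreme values of $k$ and $\eta$ in each range yields the following estimates.

| Range of $\kappa^2$ | Range of $\eta$ | $V_+<$ | $V_-<$ | Consequence |
|---|---|---|---|---|
| $(0,\,1/8]$ | $[1/2,\,1)$ | 1.87 | 1.87 | $K,J<4\kappa^2$ |
| $[1/8,\,1/4]$ | $[(3-\sqrt5)/2,\,1/2]$ | 2.23 | 1.39 | $K<4\kappa^2$ |
| $[1/8,\,1/3]$ | $[1/3,\,1/2]$ | 2.46 | 1.48 | $J<4\kappa^2$ |

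**Large $\kappa$.** For $\kappa^2\ge1/3$, Eq. (C4) gives $J<2\kappa k\le4\kappa^2$. It remains to bound $K$ for $\kappa^2\ge1/4$.

Take $p=\kappa$ and put $x=4\kappa k=1/\eta-\eta$, $\omega=1-e^{-1-\eta}$ and $\zeta=2\kappa z$. As in Bennett's inequality [15], we use that $(e^s-1-s)/s^2$ is increasing. For $y\ge-2k$ this gives

$$e^{-2\kappa y}\le1-2\kappa y+\frac{e^x-1-x}{4k^2}\,y^2.$$

By Eq. (C3) and $x\omega\le1+x$, it follows that $\langle e^{-2\kappa y}\rangle_\kappa\le1+G\zeta$, where $G=e^x/(x\omega)$. Applying $\ln s\le s-1$ to $s=(1+G\zeta)/G$, we obtain

$$K=-\zeta+\ln\langle e^{-2\kappa y}\rangle_\kappa\ \le\ \ln G-1+\frac1G .$$

Since $4\kappa^2=x-2+2\eta$,

$$4\kappa^2-K\ \ge\ \ln(x\omega)+2\eta-x\omega e^{-x}-1. \tag{C5}$$

The range $\kappa^2\ge1/4$ corresponds to $0<\eta\le(3-\sqrt5)/2$. There, the derivative of $\ln(x\omega)+2\eta$ with respect to $\eta$ is less than $-1/\eta+1/(e-1)+2<0$. Also, $x\omega e^{-x}$ increases with $\eta$, because $x>1$ decreases and $\omega$ increases.

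The right-hand side of Eq. (C5) is therefore smallest at $\eta=(3-\sqrt5)/2$. At that point $x=\sqrt5$ and $x\omega\simeq1.675$, and its value exceeds $0.51+0.76-0.18-1>0$. So $K<4\kappa^2$ in this range too. Equation (C1) now proves Eq. (14).

## Appendix D: The constant is at least one half

We keep the units of Appendix C and take $H=1$. Let $F(t)=1-e^{-t}$, so that $W_t=\int_0^tF(t-s)\,dX_s$. Fix $t_0>0$ and define

$$I_1=\int_0^{t_0}F\,dt,\qquad I_2=\int_0^{t_0}F^2\,dt,\qquad b=2\kappa I_1.$$

As $\kappa\to\infty$, $W_t/(2\kappa)$ converges to $\int_0^tF$, uniformly on bounded intervals. Hence $T\to t_0$ in probability, and $\liminf\langle T\rangle\ge t_0$.

To bound $\epsilon$ from below, fix $\theta>2I_1/I_2$. Let $Q$ be the law under which $X$ has drift $2\kappa[1-\theta F(t_0-s)]$ on $[0,t_0]$. Its relative entropy with respect to the true law is $\kappa^2\theta^2I_2$.

Under $Q$, the limiting path of $W/(2\kappa)$ stays strictly below $I_1$ and ends at $I_1-\theta I_2<-I_1$. The event $\mathcal E$ of a wrong answer before $t_0$ therefore has $Q(\mathcal E)\to1$. The data-processing inequality gives

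$$Q(\mathcal E)\ln(1/\epsilon)\le\kappa^2\theta^2I_2+\ln2.$$

Since $T_{\rm W}(\epsilon)\le\ln(1/\epsilon)/(4\kappa^2)$, letting $\kappa\to\infty$ and then $\theta\downarrow2I_1/I_2$ yields

$$\liminf_{\kappa\to\infty}\big[\langle T\rangle-T_{\rm W}(\epsilon)\big]\ \ge\ t_0-\frac{I_1^2}{I_2}.$$

Finally, $I_1=t_0-1+O(e^{-t_0})$ and $I_2=t_0-3/2+O(e^{-t_0})$. The right-hand side thus tends to $1/2$ as $t_0\to\infty$, which completes the proof of Result 3.
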